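# Sharp Akhiezer–Kac and Fisher–Hartwig asymptotics for Hankel composition operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bothner characterized the Fredholm determinant $F(t)$ of a product of two Hankel integral operators by a Riemann–Hilbert problem. He also proved an Akhiezer–Kac formula for small, $C^1$, exponentially decaying kernels. We prove the characterization without differentiability, and the formula for bounded $H^{1/2}$ symbols of any size. In the Hermitian case we find the necessary and sufficient condition for the formula to hold. We also treat symbols with zeros, and obtain Fisher–Hartwig asymptotics, including the constant, for finitely many zeros of arbitrary positive orders.

## 1. Results

Throughout, $\phi,\psi\in L^2(\mathbb R)$ and $\int_0^\infty x(|\phi|^2+|\psi|^2)\,dx<\infty$. Let $M_t,N_t$ be the Hilbert–Schmidt operators on $L^2(0,\infty)$ with kernels $\phi(x+y+t)$ and $\psi(x+y+t)$. Put
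$$K_t=M_tN_t,\qquad F(t)=\det(I-K_t).$$
Write $f(\lambda)=\int\check f(x)e^{-i\lambda x}dx$. Define $a,b$ by $\check a(x)=\phi(x)$ and $\check b(x)=\psi(-x)$, and set $\sigma=1-ab$. In the notation of [B], $r_1=-ia$ and $r_2=ib$. The *Hermitian case* is $\psi=\bar\phi$, that is, $b=\bar a$.

We write $H^r$ for the $L^2$ Sobolev spaces, and
$$[f]^2=\int|x||\check f(x)|^2dx,\qquad \mathcal A=H^{1/2}\cap L^\infty,\qquad \omega(f,h)=\int x\check f(x)\check h(-x)\,dx .$$
The Hardy spaces of the upper and lower half-planes are $\mathcal H^p_\pm$. For $f\in L^2$ we write $f=f_++f_-$ with $f_\pm\in\mathcal H^2_\pm$.

### Known results

Bothner [B, Theorem 2.7, Corollary 2.9], following Krajenbrink [Kr], expresses $F'/F$ through a Riemann–Hilbert problem. He assumes $\phi,\psi\in C^1\cap W^{1,1}\cap L^\infty$ and further integrability and domination conditions. With $s=-(\log\sigma)^\vee$, his Theorem 2.16 gives, as $t\to-\infty$,
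$$\log F(t)=s(0)t+\int_0^\infty xs(x)s(-x)\,dx-\frac1{4\pi i}\int\Big(\frac{a'}a-\frac{b'}b\Big)\log\sigma\,d\lambda+O(e^{-\epsilon|t|}).\tag{1}$$
It requires $|\phi|,|\psi|,|\phi'|,|\psi'|\le e^{-(2+\epsilon)|x|}$. This forces $a,b$ to be analytic and of modulus less than $1$.

FitzGerald, Tribe and Zaboronski [FTZ, Theorem 2] obtain the expansion with error $o(1)$ when $\phi=\psi=\sqrt\gamma\rho$. Here $\gamma<1$, and $\rho$ is a bounded continuous probability density with a first moment. For $\gamma=1$, $\sigma$ has one double zero, and under a stronger moment assumption they obtain an expansion with an extra term $\log|t|$.

These are the strongest general results for $F$ that I know. Sharp strong Szegő theorems are known for Toeplitz and Wiener–Hopf determinants and for half-line scattering (Golinskii–Ibragimov; see [D, §16] and [GKPY]).

### New results

The Riemann–Hilbert problem asks for a $2\times2$ matrix $Y$, with the entries of $Y-I$ in $\mathcal H^2_\pm$ on the two half-planes, such that
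$$Y_+=Y_-\begin{pmatrix}1-ab&-be^{-it\lambda}\\ ae^{it\lambda}&1\end{pmatrix}\quad\text{a.e. on }\mathbb R.\tag{2}$$
Bothner's matrix is $\operatorname{diag}(1,-i)\,Y\operatorname{diag}(1,i)$.

**Theorem 1.** Let $a,b$ be bounded. Then (2) is solvable if and only if $F(t)\ne0$. In that case the solution is unique, $\det Y=1$, and
$$F'(t)/F(t)=\lim_{y\to\infty}y\,(Y_{11}(-iy)-1)=-\lim_{y\to\infty}y\,(Y_{22}(-iy)-1).$$

Next let $a,b,g\in\mathcal A$ satisfy $e^g=1-ab$. Assume that the essential range of $g$ avoids $2\pi i\mathbb Z\setminus\{0\}$. The principal logarithm qualifies whenever the essential range of $\sigma$ avoids $(-\infty,0]$. We write $g/a$ for the function $b\cdot g/(1-e^g)\in\mathcal A$. Then $g=a\cdot(g/a)\in L^1$. Define
$$s=-\check g,\qquad E=\int_0^\infty xs(x)s(-x)\,dx,\qquad\Theta=\omega(a,g/a).$$
Let $\tilde F$ be the determinant built from $\tilde a=be^{g_+-g_-}$ and $\tilde b=ae^{g_--g_+}$.

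**Theorem 2.** Under these assumptions,
$$\lim_{t\to-\infty}F(t)e^{-s(0)t}=e^{E+\Theta}.\tag{3}$$
If $g_\pm$ are bounded, for instance if $g\in H^1$, then
$$F(t)=e^{s(0)t+E+\Theta}\,\tilde F(-t)\qquad\text{for every }t\in\mathbb R.\tag{4}$$

Identity (4) is an analogue of the Geronimo–Case–Borodin–Okounkov formula [BO].

If $f\in H^{1/2}$, $f'\in L^1+L^2$ and $h\in\mathcal A$, Parseval's identity gives
$$\omega(f,h)=-\frac1{2\pi i}\int f'h\,d\lambda.\tag{5}$$
Under Bothner's hypotheses $\int g\,(ab)'/(ab)\,d\lambda=0$, so $\Theta$ is the third term of (1). Those hypotheses also give $e^{\epsilon|x|}\check g\in L^1$. Hence the kernels of $\tilde a,\tilde b$ lie in $e^{-\epsilon|x|}L^2$, and (4) recovers (1) with error $O(e^{-2\epsilon|t|})$.

The remaining theorems concern the Hermitian case. For $a\in H^{1/2}$ with $\|a\|_\infty\le1$, let $g=\log(1-|a|^2)$, which may be unbounded. Let $\Theta_\gamma$ be the constant above for the symbol $\sqrt\gamma\,a$, and put $\Theta=\lim_{\gamma\uparrow1}\Theta_\gamma$. Each theorem includes the assertion that this limit exists. By (5) and dominated convergence,
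$$\Theta=-\frac1{2\pi}\int g\operatorname{Im}(a'/a)\,d\lambda$$
whenever $a'\in L^1+L^2$ and this integral converges absolutely.

**Theorem 3 (the sharp condition).** Let $\psi=\bar\phi$. The following are equivalent.

1. $\log|F(t)|=\kappa t+O(1)$ as $t\to-\infty$, for some $\kappa\in\mathbb R$.
2. $|a|<1$ a.e., $a\in H^{1/2}$, and $\log(1-|a|^2)\in H^{1/2}$.

If they hold, so do (3) and (4).

To go beyond this class, we compare $F$ with the Wiener–Hopf determinant $D_t(\sigma)$. This is the Fredholm determinant of $I+(\sigma-1)^\vee(x-y)$ on $L^2(t,0)$. For $\tau\in\mathcal H^\infty_+$ put $\mathcal C_\tau=\tau H^{1/2}+\mathcal H^2_+$.

**Theorem 4 (comparison).** Let $\psi=\bar\phi$, $a\in H^{1/2}$ and $\|a\|_\infty\le1$. Suppose that $a,\bar a\in\mathcal C_\tau$ for some $\tau\in\mathcal H_+^\infty$ with $|\tau|^2\le C\sigma$. Then
$$\lim_{t\to-\infty}F(t)/D_t(\sigma)=e^\Theta .$$

No explicit form of the zeros is assumed. For example, let $a$ be real with $\inf a>-1$, and suppose that $\sigma=|\tau|^2$ with $\tau\in\mathcal H^\infty_+$ and $\tau-1\in H^{1/2}$. Then the hypothesis holds, because $a=(1-\tau)+\tau\,(1-\bar\tau/(1+a))$.

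Finally, fix distinct real $\lambda_1,\dots,\lambda_n$ and numbers $\alpha_j>0$, and put
$$\tau=\prod_j\Big(\frac{\lambda-\lambda_j}{\lambda-\lambda_j+i}\Big)^{\alpha_j},\qquad\sigma_0=|\tau|^2.\tag{6}$$
Call $f\in\mathcal A$ *admissible* if near each $\lambda_j$ it has the form $f_0+\sigma_0f_1$, where $f_1\in\mathcal A$ and $f_0\in C^{m_j}$ for an integer $m_j>\alpha_j+\frac12$.

**Theorem 5 (Fisher–Hartwig asymptotics).** Let $\psi=\bar\phi$ and $1-|a|^2=\sigma_0e^V$, where $V$ is real and lies in $H^r$ for some $r>\frac12$. Let $a$ and $V$ be admissible. Then, as $t\to-\infty$,
$$\log F(t)=s(0)t+\int_0^{|t|}x|s(x)|^2dx+\Theta+\sum_j\Big(\log\frac{G(1+\alpha_j)^2}{G(1+2\alpha_j)}-\gamma_E\,\alpha_j^2\Big)+o(1).$$
Here $G$ is Barnes' function and $\gamma_E$ is Euler's constant. The integral equals $\sum_j\alpha_j^2\log|t|+\text{const}+o(1)$.

A bounded probability density with four moments gives the case $n=1$, $\alpha_1=1$. The symmetric stable densities, $a=e^{-|\lambda|^\beta}$ with $0<\beta\le2$, are also covered. They give $F(t)\sim C|t|^{\beta^2/4}e^{s(0)t}$.

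Theorem 5 uses Kozlowski's evaluation of $D_t(\sigma_0)$, quoted in (14). Theorems 1–4 do not use it. All five theorems transfer to multiplicative Hankel compositions by the unitary substitution $f\mapsto e^{-x/2}f(e^{-x})$ of [B, Remark 2.42].

## 2. Preliminaries

The quantity $[f]^2$ is a constant multiple of $\iint|f(\lambda)-f(\mu)|^2(\lambda-\mu)^{-2}d\lambda\,d\mu$. Hence $\mathcal A$ is a Banach algebra. Also, composition with a Lipschitz map vanishing at $0$ acts continuously on $H^{1/2}$, by generalized dominated convergence. Additive constants are ignored in $[\,\cdot\,]$ and $\omega$.

We identify a symbol $f$ with convolution by $\check f$ on $L^2(\mathbb R)$. Let $Q,R,P$ be the projections onto functions supported in $(-\infty,0)$, $(0,\infty)$, $(t,\infty)$ respectively. For $t<0$ let $\Pi=PQ$. Put $T_f=QfQ$ and $S_t=\Pi\sigma\Pi$. Inverses and determinants are taken on the relevant ranges, so $D_t(\sigma)=\det S_t$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

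Inspection of kernels gives
$$\|RfQ\|_2^2+\|QfR\|_2^2=[f]^2,\qquad\|\Pi f(I-\Pi)\|_2\le[f].$$
For $f,h\in\mathbb C+\mathcal A$, the operator $T_{fh}-T_fT_h=QfRhQ$ is therefore trace class. Its trace is $\int_0^\infty x\check f(-x)\check h(x)dx$. This gives the Berger–Shaw and Helton–Howe formula
$$\operatorname{tr}[T_f,T_h]=\omega(f,h).\tag{7}$$
If $f\in L^1$, then $\|\Pi f\Pi\|_1\le|t|\,\|f\|_{L^1}/2\pi$ and $\operatorname{tr}\Pi f\Pi=|t|\check f(0)$.

After translation and reflection, $M_t$ becomes $PaQ$ and $K_t$ becomes $PaQbP$. Let $\phi_t,\psi_t$ be the restrictions of $\phi(\cdot+t),\psi(\cdot+t)$ to $(0,\infty)$. They are $L^2$-continuous in $t$, and $K_t=\int_t^\infty\phi_r\otimes\psi_r\,dr$. Hence $F\in C^1$ and $F(+\infty)=1$. Wherever $F\ne0$,
$$p(t):=F'(t)/F(t)=\int_0^\infty\psi_t\,(I-K_t)^{-1}\phi_t\,dx .$$

## 3. Proof of Theorem 1

We use the classical passage from a Riemann–Hilbert problem to Marchenko equations. By translating $\phi,\psi$ we may take $t=0$.

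Consider a row solution of (2), normalized to $(e_1,e_2)$ at infinity. The jump condition says that its boundary values have the form
$$(m_1+am_2,\ m_2)\ \text{ from above},\qquad(m_1,\ m_2+bm_1)\ \text{ from below}.$$
Two of the four Hardy space conditions say that
$$m_1=e_1+\int_0^\infty v(x)e^{-i\lambda x}dx,\qquad m_2=e_2+\int_0^\infty u(x)e^{i\lambda x}dx,\qquad u,v\in L^2.$$
The other two say that
$$v+e_2\phi_0+M_0u=0,\qquad u+e_1\psi_0+N_0v=0.\tag{8}$$
So row solutions correspond bijectively to solutions of $(I-K_0)v=e_1M_0\psi_0-e_2\phi_0$. This proves existence and uniqueness when $F(0)\neq0$.

A function lying in both $\mathcal H^1_++\mathcal H^2_+$ and $\mathcal H^1_-+\mathcal H^2_-$ is zero, because its Fourier transform is a function supported at a point. If $Y$ solves (2), this applies to $\det Y-1$. It then applies to $wY^{-1}$, for any row solution $w$ with $e_1=e_2=0$. Thus $I-K_0$ is injective, and $F(0)\ne0$.

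For the first row, $v=M_0(I-N_0M_0)^{-1}\psi_0$ is bounded and continuous on $[0,\infty)$, and $v(0)=p(0)$. Therefore
$$y(Y_{11}(-iy)-1)=y\int_0^\infty v(x)e^{-yx}dx\to p(0).$$
Functions in $\mathcal H_-^2$ are $o(y^{-1/2})$ at $-iy$. So $Y_{11}Y_{22}=1+Y_{12}Y_{21}=1+o(1/y)$, which gives the second limit. ∎

## 4. Proof of Theorem 2

**Lemma 6.** Let $a,b\in\mathcal A$, $t<0$ and $U_t=Q-QbPaQ$. If $S_t$ and $U_t$ are invertible, then $F(t)\,d_2=D_t(\sigma)\,d_1$, where
$$d_1=\det(I+Rb\Pi S_t^{-1}\Pi aR),\qquad d_2=\det(I+RaQU_t^{-1}QbR).$$
If $\|a\|_\infty\|b\|_\infty<1$, then $F(t)/D_t(\sigma)\to e^\Theta$ as $t\to-\infty$, where $g$ is the principal logarithm.

*Proof.* We compute $\det(I-\Pi aQb\Pi)=\det(I-Qb\Pi aQ)$ in two ways. The left side is $\det(S_t+\Pi aRb\Pi)=D_t(\sigma)d_1$. The right side is $\det(U_t+QbRaQ)=F(t)d_2$, since $\det U_t=F(t)$.

Let $\|a\|_\infty\|b\|_\infty<1$. By the Neumann series, $S_t^{-1}\Pi$ and $U_t^{-1}$ converge strongly to $T_\sigma^{-1}$. The outer factors in $d_1,d_2$ are Hilbert–Schmidt. Hence
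$$d_1\to\det\big(T_\sigma^{-1}(I-T_aT_b)\big),\qquad d_2\to\det\big(T_\sigma^{-1}(I-T_bT_a)\big)\ne0.$$
So $d_1/d_2\to\Delta(1)$, where $\Delta(\gamma)=\det\big((I-\gamma T_bT_a)^{-1}(I-\gamma T_aT_b)\big)$.

The map $f\mapsto T_f$ is multiplicative modulo the trace class. By (7),
$$\frac{\Delta'(\gamma)}{\Delta(\gamma)}=-\operatorname{tr}\big[T_a,\,T_b(I-\gamma T_aT_b)^{-1}\big]=-\omega\Big(a,\frac b{1-\gamma ab}\Big).$$
Integration over $[0,1]$ gives $\Delta(1)=e^{\omega(a,g/a)}$. ∎

In the Hermitian case $F/D_t>0$, so by continuity in $\gamma$ the constants $\Theta_\gamma$ are real.

The next lemma is the classical Akhiezer–Kac formula. We include a proof, in the style of Widom [W], for the class we need.

**Lemma 7.** Let $g\in\mathcal A\cap L^1$ and $\|\operatorname{Im}g\|_\infty<\pi/2$. Then
$$\log D_t(e^g)-|t|\check g(0)\to E(g):=\int_0^\infty x\check g(x)\check g(-x)\,dx .$$

*Proof.* Let $h\in\mathcal A\cap L^1$, and put $\mu_t(\sigma,h)=\operatorname{tr}(S_t^{-1}\Pi\sigma Rh\Pi)$ and $f^\sharp(\lambda)=f(-\lambda)$. Insert $I=\Pi+R+(I-P)$ between $\sigma$ and $h$ in Jacobi's formula, and apply the reflection $x\mapsto t-x$ to the last term. Whenever $S_t$ is invertible, this gives
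$$\partial_z\log D_t(\sigma e^{zh})\big|_{z=0}=|t|\check h(0)+\mu_t(\sigma,h)+\mu_t(\sigma^\sharp,h^\sharp).\tag{9}$$

For $\sigma=e^g$, the real part of $\sigma$ has a positive lower bound. So $S_t^{-1}\Pi$ is uniformly bounded and converges strongly to $T_\sigma^{-1}$. We claim that
$$\lim_{t\to-\infty}\mu_t(\sigma,h)=\operatorname{tr}(T_\sigma^{-1}Q\sigma RhQ)=\int_0^\infty x\check g(-x)\check h(x)\,dx .$$
The last two expressions depend only on $\check h|_{(0,\infty)}$, continuously in $L^2(x\,dx)$. To prove that they agree we may thus assume $\check h\in C_c^\infty(0,\infty)$. Then $T_{\sigma h}=T_hT_\sigma$, and the operator under the trace is $[T_\sigma^{-1},T_{\sigma h}]$.

Since $T_\sigma^{-1}-T_{1/\sigma}$ is trace class, the trace is $\omega(e^{-g},e^gh)$. This equals $\omega(h,g)$, by (5) when $g\in H^1$ and by mollification in general. The claim follows.

Now apply (9) with $\sigma=e^{zg}$ and $h=g$, and integrate over $z\in[0,1]$. By dominated convergence the limit is $\int_0^12zE(g)\,dz=E(g)$. ∎

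**Proof of (3).** We first show that
$$|F(t)e^{-s(0)t}|\le C\qquad(t<0),\tag{10}$$
with $C$ depending only on bounds for the $\mathcal A$-norms of $a,b,g$. This step uses only $e^g=1-ab$ and $g\in L^1$.

On $L^2(t,\infty)$ put $Z=(I-K_t)e^{-\Pi g\Pi}-I$. Then $\det(I+Z)=F(t)e^{-s(0)t}$, and
$$|\det(I+Z)|^2=\det(I+Z+Z^*+Z^*Z)\le\exp\big(2\operatorname{Re}\operatorname{tr}Z+\|Z\|_2^2\big).$$
We bound the four blocks of $Z$ uniformly in $t$. The blocks $\Pi ZR=-\Pi aQbR$ and $RZ\Pi=-RaQb\Pi e^{-\Pi g\Pi}$ are bounded in Hilbert–Schmidt norm. The block $RZR=-RaQbR$ is bounded in trace norm. So is
$$\Pi Z\Pi=\Pi aRb\Pi e^{-\Pi g\Pi}+\int_0^1\Pi e^{rg}(I-\Pi)g\Pi\,e^{-r\Pi g\Pi}\,dr .$$
Here the integrand is the $r$-derivative of $\Pi e^{rg}\Pi e^{-r\Pi g\Pi}$. This proves (10).

Now put $b_z=(g/a)\cdot(1-e^{zg})/g$. This is an entire $\mathcal A$-valued function of $z$, with $b_0=0$, $b_1=b$ and $1-ab_z=e^{zg}$. Let $F_z$ be the determinant for the pair $(a,b_z)$.

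By (10), the entire functions $F_z(t)e^{-zs(0)t}$ are locally bounded in $z$, uniformly in $t<0$. For small $z$, Lemmas 6 and 7 show that they converge to $e^{z^2E+z\Theta}$. By Vitali's theorem they do so for every $z$. Take $z=1$.

**Proof of (4).** Suppose first that $F$ has no zeros, and let $Y$ solve (2). Define
$$W=Y\operatorname{diag}(e^{-g_+},e^{g_+})\ \text{ above }\mathbb R,\qquad W=Y\operatorname{diag}(e^{g_-},e^{-g_-})\ \text{ below }\mathbb R.$$
Its jump matrix is
$$\begin{pmatrix}1&-\tilde ae^{-it\lambda}\\ \tilde be^{it\lambda}&1-\tilde a\tilde b\end{pmatrix}.$$
Hence $\tilde Y=\begin{pmatrix}W_{22}&-W_{21}\\-W_{12}&W_{11}\end{pmatrix}$ solves (2) for the data $(\tilde a,\tilde b,-t)$.

Below $\mathbb R$ we have $\tilde Y_{11}=Y_{22}e^{-g_-}$, and $yg_-(-iy)\to\check g(0)=-s(0)$. Theorem 1 now gives $\tilde F(-t)\ne0$ and
$$p(t)+\tilde p(-t)=s(0).\tag{11}$$
So $F(t)e^{-s(0)t}/\tilde F(-t)$ is constant. By (3) and $\tilde F(+\infty)=1$, the constant is $e^{E+\Theta}$.

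In general, this argument applies to $(a,b_z)$ for small $z$. Both sides of the resulting identity are entire in $z$, so it holds at $z=1$. ∎

## 5. Proof of Theorem 3

From now on $\psi=\bar\phi$, so $N_t=M_t^*$.

**Lemma 8.** If $\|a\|_\infty\le1$, then $\|M_t\|<1$ for all $t$, and $p$ is nonnegative and nonincreasing. If $\|a\|_\infty>1$, then $F$ has a sequence of zeros tending to $-\infty$.

*Proof.* Let $\|a\|_\infty\le1$, and suppose that the compact operator $PaQ$ has norm $1$. The Fourier transform of a maximizing vector lies in $\mathcal H^2_+$. It also vanishes outside $\{|a|=1\}$, a set of finite measure. This is impossible. The claims about $p$ follow from
$$p(t)=\sup\{2\operatorname{Re}\langle f,\phi\rangle-\langle(I-aQ\bar a)f,f\rangle:\ f\in L^2(t,\infty)\}.$$

Let $\|a\|_\infty>1$, possibly infinite. For every $k$, the bounded multiplier $\min(|a|,2)$ strictly increases norms on some $k$-dimensional space. By truncation and translation, we may take this space to consist of functions with compact support in $(-\infty,0)$. So $M_t$ has at least $k$ singular values above $1$ when $t$ is sufficiently negative. But the number of such singular values is finite, and it is constant on any interval where $F\ne0$. ∎

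### Sufficiency

Assume condition 2. Then $g\in L^1$, since $g\in L^2$ and $|g|\le C|a|^2$ outside a set of finite measure.

Identity (4) holds when $a\in H^1$ and $\|a\|_\infty<1$. In general $\tilde a=\bar a\,e^{2i\operatorname{Im}g_+}$ is a Lipschitz function of $(a,\operatorname{Im}g_+)$. So $\tilde a\in H^{1/2}$ depends continuously on $a,g\in H^{1/2}$. Mollifying $a$ therefore extends (4) to all $a\in H^{1/2}$ with $\|a\|_\infty<1$.

Now apply (4) to $\sqrt\gamma\,a$. The function $g_\gamma=\log(1-\gamma+\gamma e^g)$ satisfies
$$|g_\gamma|\le|g|,\qquad|g_\gamma(\lambda)-g_\gamma(\mu)|\le|g(\lambda)-g(\mu)|.\tag{12}$$
Thus $g_\gamma\to g$ in $L^1$ and in $H^{1/2}$ as $\gamma\uparrow1$. Every term of (4) other than $\Theta_\gamma$ converges, and $F,\tilde F>0$ by Lemma 8. Hence $\Theta_\gamma$ converges and (4) holds. This implies (3) and condition 1.

### Necessity

We approximate $\phi$ by central (maximum entropy) extensions, as in the Nehari problem [AAK].

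**Lemma 9.** Let $\phi\in C_c^\infty(t_0,\infty)$ and $\|M_{t_0}\|<1$. There is a symbol in $H^1$, of sup norm less than $1$, whose kernel equals $\phi$ on $(t_0,\infty)$ and for which $s(0)=p(t_0)$.

*Proof.* Translate so that $t_0=0$. Write $(m_1,m_2)=(-B,A)$ for the solution of (8) with $(e_1,e_2)=(0,1)$. Then
$$B=\int_0^\infty we^{-i\lambda x}dx,\qquad A=1+\int_0^\infty ue^{i\lambda x}dx,$$
where $w=(I-K_0)^{-1}\phi_0$ and $u=M_0^*w$. Both $u$ and $w$ are continuous on $[0,\infty)$ with compact support, and $u(0)=p(0)$. Also $aA-B\in\mathcal H_+^2$.

Conjugating (8) shows that the solution for $(e_1,e_2)=(1,0)$ is $(\bar A,-\bar B)$. So $\det Y=1$ reads $|A|^2-|B|^2=1$.

Replacing $\phi$ by $r\phi$, $0\le r\le1$, deforms $A$ uniformly to $1$ while keeping $|A|\ge1$ on $\mathbb R$. By the argument principle, $A$ has no zeros in the upper half-plane.

The required symbol is $B/A$. Indeed $a-B/A\in\mathcal H^2_+$, so the kernels agree on $(0,\infty)$. Moreover $1-|B/A|^2=|A|^{-2}$. Thus $g_+=-\log A$ for this symbol, and $s(0)=\lim_{y\to\infty}y\log A(iy)=u(0)$. ∎

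Assume condition 1. By Lemma 8, $\|a\|_\infty\le1$ and $p(t)\uparrow\kappa$ as $t\to-\infty$. Condition 1 then says that
$$\eta(\ell):=\int_{-\infty}^{-\ell}(\kappa-p(t))\,dt<\infty .$$
In particular $\eta(\ell)\to0$ as $\ell\to\infty$.

**Step 1: approximation.** Approximate $\phi$ on $(-n,\infty)$ by functions in $C_c^\infty(-n,\infty)$, and apply Lemma 9. We obtain symbols $a_n\in H^1$ with $\|a_n\|_\infty<1$, whose kernels $\phi_n$ and associated functions $p_n,s_n$ satisfy
$$\int_{-n}^\infty(1+|x|)|\phi_n-\phi|^2dx\le\frac1n,\qquad\sup_{[-n,0]}|p_n-p|\le\frac1{n^2},\qquad s_n(0)=p_n(-n).$$
Since $|a_n|^2\le-g_n$, we have $\|\phi_n\|_{L^2}^2\le s_n(0)\le\kappa+1$.

By (11), $\tilde p_n(n)=0$. By Lemma 8, $\tilde p_n$ then vanishes on $[n,\infty)$. Using (11) again, for $0\le\ell\le n$,
$$-\log\tilde F_n(\ell)=\int_{-n}^{-\ell}(p_n(-n)-p_n(t))\,dt\le\eta(\ell)+\frac2n .$$

A Hilbert–Schmidt strict contraction $M$ satisfies $\|M\|_2^2\le-\log\det(I-MM^*)$ and $1-\|M\|^2\ge\det(I-MM^*)$. Apply this to the Hankel operators of $\tilde a_n$. For those of $a_n$, use the convergence $\phi_n\to\phi$. We find $\delta,C,\ell>0$ such that, for all large $n$ and for $f\in\{a_n,\tilde a_n\}$,
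$$\|RfQ\|^2\le1-2\delta,\qquad\|RfQ\|_2\le C,\qquad\|Rf1_{(-\infty,-\ell)}\|\le\tfrac12\sqrt\delta.\tag{13}$$
Constants below do not depend on $n$.

**Step 2: a bound for $[a_n]$.** Consider the unitary scattering matrix
$$\Sigma=\begin{pmatrix}a_n&e^{g_{n,+}}\\e^{g_{n,+}}&-\tilde a_n\end{pmatrix},\qquad\det\Sigma=-e^{2i\operatorname{Im}g_{n,+}}.$$
Its off-diagonal entries lie in $\mathcal H^\infty_+$. Hence $R\Sigma Q=\operatorname{diag}(Ra_nQ,-R\tilde a_nQ)$.

We use an argument of Peller and Khrushchev [PK]. For $X=R\Sigma R$, unitarity gives
$$XX^*=I-(R\Sigma Q)(R\Sigma Q)^*,\qquad X^*X=I-(Q\Sigma R)^*(Q\Sigma R).$$
So $X$ is Fredholm, and it is surjective by (13). Its index is zero, by the norm-continuous deformation induced by $a_n\mapsto ra_n$, $0\le r\le1$.

Thus $X$ is invertible, and $XX^*$ and $X^*X$ are unitarily equivalent. It follows that $Q\Sigma R$ and $R\Sigma Q$ have the same singular values. Therefore
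$$\|Q\Sigma R\|^2\le1-2\delta,\qquad[\Sigma]\le C .$$
In particular $[a_n]\le C$.

**Step 3: a bound for $[g_n]$.** For $z=\xi+iy$ with $y>0$, let $\mathcal P_z$ denote the Poisson average. Define the unit vectors $k^\pm(x)=\sqrt{2y}\,e^{i\xi x-y|x|}1_{\pm x>0}$. For $f\in\mathbb C+H^1$,
$$\mathcal P_z|f|^2-|\mathcal P_zf|^2=\|RfQk^-\|^2+\|QfRk^+\|^2 .$$
Indeed, the two vectors on the right have Fourier transforms
$$i\sqrt{2y}\,\frac{f_-(\lambda)-f_-(\bar z)}{\lambda-\bar z},\qquad -i\sqrt{2y}\,\frac{f_+(\lambda)-f_+(z)}{\lambda-z},$$
and the two numerators are orthogonal for the Poisson measure. So for a unit vector $e\in\mathbb C^2$,
$$1-|(\mathcal P_z\Sigma)e|^2=\|R\Sigma Q(k^-e)\|^2+\|Q\Sigma R(k^+e)\|^2 .$$

The last term is at most $1-2\delta$. For the other term, split $k^-$ at $x=-\ell$. Young's inequality and (13) give, for $f\in\{a_n,\tilde a_n\}$,
$$\|RfQk^-\|\le\ell\sqrt{2y(\kappa+1)}+\tfrac12\sqrt\delta .$$
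This is at most $\sqrt\delta$ for $y\le y_0$, where $y_0>0$ does not depend on $n$. Consequently $|\det\mathcal P_z\Sigma|\ge\delta$ on the strip $0\le y\le y_0$.

On this strip, $-\det\mathcal P_z\Sigma$ has a continuous argument $\vartheta(\xi,y)$ with $\vartheta(\cdot,0)=2\operatorname{Im}g_{n,+}$. The Dirichlet integral of a Poisson extension is a constant multiple of $[\,\cdot\,]^2$. So
$$\iint_{0<y<y_0}|\nabla\vartheta|^2\le C\delta^{-2}[\Sigma]^2\le C .$$

Take the Fourier transform in $\xi$, and use $|v(0)|^2\le\int_0^{y_0}(y_0^{-1}|v|^2+2|v||v'|)\,dy$. For a.e. $|x|\ge1$ this yields
$$|x|\,|\check g_n(x)|^2=|x|\,|\check\vartheta(x,0)|^2\le C\int_0^{y_0}\big(x^2|\check\vartheta|^2+|\partial_y\check\vartheta|^2\big)\,dy .$$
For $|x|\le1$ we have $|\check g_n(x)|\le s_n(0)\le\kappa+1$. Integrating in $x$ gives $\|g_n\|_{H^{1/2}}\le C$.

**Step 4: the limit.** We know that $\phi_n\to\phi$ in $L^2(-L,\infty)$ for every $L$, and that $\int|x||\phi_n|^2dx\le C$. Hence $a\in H^{1/2}$ and $a_n\to a$ in $L^2$. Along a subsequence $a_n\to a$ a.e., so $g_n\to\log(1-|a|^2)$ a.e. By Step 3 and Fatou's lemma, this limit is finite a.e. and lies in $H^{1/2}$. This is condition 2. ∎

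## 6. Symbols with zeros

Let $\sigma$ be bounded and nonnegative, with $\sigma-1\in L^1$. Then $S_t$ is invertible. Indeed, it is a compact perturbation of the identity. It is also injective, because the Fourier transform of a nonzero function in $L^2(t,0)$ is nonzero a.e.

Put $X_f=QfR$. For $\varepsilon\ge0$ put $G_{t,\varepsilon}=\Pi(S_t+\varepsilon)^{-1}\Pi$. We need two facts.

**(a) Monotonicity.** $G_{t,\varepsilon}$ increases as $t$ or $\varepsilon$ decreases. This follows from
$$\langle G_{t,\varepsilon}u,u\rangle=\sup\{2\operatorname{Re}\langle v,u\rangle-\langle(\sigma+\varepsilon)v,v\rangle:\ v\in L^2(t,0)\}.$$

**(b) A uniform bound.** Let $\tau\in\mathcal H^\infty_+$ satisfy $|\tau|^2\le C\sigma$. Let $f$ be bounded, with $\bar f=\tau c+h$, $c\in H^{1/2}$ and $h\in\mathcal H^2_+$. Then
$$\operatorname{tr}X_f^*G_{t,\varepsilon}X_f\le C[c]^2 .$$
To see this, note that $RhQ=0$ and that $\tau$ preserves the range of $Q$. Hence $X_f^*=(RcQ)\tau Q$, first on vectors with bounded Fourier transform and then by density. Finally, $\|\tau G_{t,\varepsilon}^{1/2}\|^2\le C$.

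If a bounded function of $(t,\varepsilon)$ increases as each variable decreases, then its two iterated limits as $t\to-\infty$ and $\varepsilon\downarrow0$ agree. This lets us pass from regular symbols to singular ones.

### Proof of Theorem 4

Apply Lemma 6 to $\sqrt\gamma\,a$ with $\gamma=1/(1+\varepsilon)$ and $\varepsilon\ge0$. The ratio $F/D_t$ for this symbol is $d_1/d_2$, where
$$d_1(t,\varepsilon)=\det(I+X_a^*G_{t,\varepsilon}X_a),\qquad d_2(t,\varepsilon)=\det\big(I+X_{\bar a}^*(U_t+\varepsilon)^{-1}X_{\bar a}\big).$$

The operator $U_t=Q-Q\bar aPaQ$ is invertible by Lemma 8. It decreases as $t$ decreases, and $U_t\ge T_\sigma$. Thus (a) and (b) also hold with $(U_t+\varepsilon)^{-1}$ in place of $G_{t,\varepsilon}$.

So $d_1$ and $d_2$ are monotone in each variable, bounded, and at least $1$. For fixed $t$ they are continuous at $\varepsilon=0$. Interchanging limits in each of them and using Lemma 6, we get
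$$\lim_{t\to-\infty}\frac{F(t)}{D_t(\sigma)}=\lim_{\varepsilon\downarrow0}\lim_{t\to-\infty}\frac{d_1(t,\varepsilon)}{d_2(t,\varepsilon)}=\lim_{\gamma\uparrow1}e^{\Theta_\gamma}\in(0,\infty).\qquad∎$$

### Proof of Theorem 5

Let $\tau$ be as in (6). Then $\tau-1\in\mathcal A\cap\mathcal H^2_+$. Indeed, $\tau'$ is locally in $L^q$ for some $q>1$, and $\tau$ is analytic at infinity with value $1$.

**Step 1: admissible functions lie in $\mathcal C_\tau$.** Using cutoffs, write $f=f_0+\sigma_0f_1$ on all of $\mathbb R$. Here $f_1\in\mathcal A$, and $f_0\in C^1_c$ is of class $C^{m_j}$ near $\lambda_j$. The term $\sigma_0f_1=\tau(\bar\tau f_1)$ lies in $\mathcal C_\tau$.

Choose a polynomial $h$ in $1/(\lambda+i)$, without constant term, that has the same Taylor polynomial of degree $m_j-1$ as $f_0$ at each $\lambda_j$. Then $h\in\mathcal H^2_+$. The function $(f_0-h)/\tau$ is continuous, and near $\lambda_j$ its derivative is $O(|\lambda-\lambda_j|^{m_j-1-\alpha_j})$. The exponent exceeds $-\frac12$, so $(f_0-h)/\tau\in H^1$. Hence $f\in\mathcal C_\tau$.

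Thus $a,\bar a,V\in\mathcal C_\tau$. Theorem 4 gives $F(t)/D_t(\sigma)\to e^\Theta$.

**Step 2: removing $V$.** Put $g_0=\log\sigma_0$. Then
$$\check g_0(x)=-\sum_j\alpha_je^{i\lambda_jx}\,\frac{1-e^{-|x|}}{|x|}.$$
We may assume $r<1$, and then $g_0\in H^{1-r}$. Also $V\in L^1$, since $V$ is continuous and is $O(|a|^2+\lambda^{-2})$ at infinity. For $\varepsilon\ge0$ put
$$g_\varepsilon=\log\frac{\sigma_0+\varepsilon}{1+\varepsilon},\qquad\Lambda(t,\varepsilon)=\log\frac{D_t(e^{g_\varepsilon+V})}{D_t(e^{g_\varepsilon})}-|t|\check V(0).$$

For $z\in[0,1]$ define the positive sesquilinear form
$$\mathcal B(f,h)=\operatorname{tr}X_h^*\,\Pi\big(\Pi(\sigma_0+\varepsilon)e^{zV}\Pi\big)^{-1}\Pi\,X_f .$$
By (9), $\Lambda(t,\varepsilon)$ is the sum of
$$\int_0^1\big(\mathcal B(\sigma_0e^{zV},V)+\mathcal B(\varepsilon e^{zV},V)\big)\,dz$$
and the same expression for the reflected symbols. The reflected symbols satisfy the same hypotheses.

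We have $V\in\mathcal C_\tau$ and
$$\sigma_0e^{zV}-1=\tau(\bar\tau e^{zV}-1)+(\tau-1)\in\mathcal C_\tau .$$
Both functions are real. By the arguments for (a) and (b), each quantity $\mathcal B(f,f)$ with $f=\sigma_0e^{zV}+i^kV$ is monotone in $t$ and $\varepsilon$, and bounded uniformly in $t,\varepsilon,z$. By polarization, the two iterated limits of $\mathcal B(\sigma_0e^{zV},V)$ exist and agree.

Next, $\mathcal B(\varepsilon e^{zV},\varepsilon e^{zV})\le C\varepsilon$. By Cauchy–Schwarz, $\mathcal B(\varepsilon e^{zV},V)=O(\sqrt\varepsilon)$ uniformly in $t$ and $z$.

Dominated convergence in $z$ now allows us to interchange the limits in $\Lambda$. By Lemma 7,
$$\lim_{t\to-\infty}\Lambda(t,0)=\lim_{\varepsilon\downarrow0}\big(E(g_\varepsilon+V)-E(g_\varepsilon)\big)=\int_0^\infty x\Big(|\check V|^2+2\operatorname{Re}\big(\check V\,\overline{\check g_0}\big)\Big)dx .$$
The last step uses $V\in H^r$ and $g_\varepsilon\to g_0$ in $H^{1-r}$. That convergence follows from (12) and the double-integral formula for the $H^{1-r}$ norm. The last integral converges absolutely.

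Since $-s=\check g_0+\check V$, we conclude that the quantity
$$\log D_t(\sigma)-s(0)t-\int_0^{|t|}x|s(x)|^2dx$$
differs by $o(1)$ from the same quantity for $\sigma_0$.

**Step 3: the pure symbol.** Put $d_{jk}=\lambda_j-\lambda_k$. Kozlowski [Ko, Theorem 1.1] proves that
$$D_t(\sigma_0)\sim e^{|t|\check g_0(0)}\Big(\frac{|t|}2\Big)^{\sum\alpha_j^2}\prod_j\frac{G(1+\alpha_j)^2}{G(1+2\alpha_j)}\prod_{j<k}\Big(\frac{(1+d_{jk}^2)^2}{d_{jk}^2(4+d_{jk}^2)}\Big)^{\alpha_j\alpha_k}.\tag{14}$$
In his notation this is the case $F\equiv1$, $\delta_j=0$, $\gamma_j=-\alpha_j$. We have converted his regularized determinant into the ordinary one, using $\sigma_0-1\in L^1$.

Finally, we have the elementary integrals
$$\int_0^L\frac{(1-e^{-x})^2}x\,dx=\log\frac L2+\gamma_E+o(1),\qquad2\int_0^\infty\cos(\nu x)\frac{(1-e^{-x})^2}x\,dx=\log\frac{(1+\nu^2)^2}{\nu^2(4+\nu^2)},$$
valid as $L\to\infty$ and for $\nu\neq0$ respectively. They turn (14) into
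$$\log D_t(\sigma_0)=|t|\check g_0(0)+\int_0^{|t|}x|\check g_0|^2dx+\sum_j\Big(\log\frac{G(1+\alpha_j)^2}{G(1+2\alpha_j)}-\gamma_E\alpha_j^2\Big)+o(1).$$
Together with Steps 1 and 2, this proves the theorem. ∎
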